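# Minimal rational curves on compactified commutative groups and the Fu–Hwang conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth projective equivariant compactification of a connected commutative linear algebraic group. We prove that every variety of minimal rational tangents of $X$ at a general point is smooth. Either it is a linear space, or the minimal rational curves through that point are orbit closures of additive one-parameter subgroups. We deduce the conjecture of Fu and Hwang that a Fano manifold of Picard number one with an additive action is Euler-symmetric. We also show that projective space is the only such manifold with more than one additive action.

## 1. Introduction

We work over $\mathbb C$. An *equivariant compactification* of a group $G$ is a projective $G$-variety containing $G$ as a dense open orbit. For $G=\mathbb G_a^n$ the action is called *additive*. Two additive actions on $X$ are *equivalent* if they differ by an automorphism of $X$ and a linear automorphism of $\mathbb G_a^n$.

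A *minimal rational component* of a projective manifold $X$ is an irreducible component $\mathcal K$ of the normalized space of rational curves whose members through a general point $x$ form a nonempty projective family $\mathcal K_x$. The *tangent map* $\mathcal K_x\to\mathbb P(T_xX)$ sends a curve to its direction at $x$. Its image is the *variety of minimal rational tangents* (VMRT).

A variety $X\subset\mathbb P^N$ is *Euler-symmetric* if, for general $x\in X$, some linear $\mathbb G_m$-action preserves $X$, has $x$ as an isolated fixed point on $X$, and acts on $T_xX$ by scalars. Fu and Hwang proved that every Euler-symmetric variety has an additive action [FH2, Theorem 3.7]. They conjectured the following converse.

**Conjecture** [FH2, Conjecture 5.1]. *A Fano manifold of Picard number one with an additive action is Euler-symmetric under a suitable projective embedding.*

### Previously known results

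Hassett and Tschinkel [HT] identified additive actions on $\mathbb P^n$ with local algebras of dimension $n+1$. There are several for $n\ge2$ and infinitely many for $n\ge 6$. In contrast, the action is unique on smooth quadrics [Sh], and on the other irreducible Hermitian symmetric spaces different from $\mathbb P^n$ [FH1, De].

The best general results are due to Fu and Hwang. For Fano manifolds of Picard number one *whose VMRT is smooth*, they proved the conjecture [FH2, §5], and they proved uniqueness of the action when $X\not\cong\mathbb P^n$ [FH1, Theorem 1.2].

Smoothness allows them to apply the Cartan–Fubini extension theorem [HM1], which requires the VMRT to have a generically finite Gauss map. Under that Gauss map condition, Hwang and Li [HL] showed that minimal rational curves on compactified symmetric spaces are orbit closures of one-parameter subgroups. VMRTs of toric manifolds are linear [CFH]. In general, however, VMRTs can be singular [CD], even in Picard number one [HK].

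### New results

We make no assumption on the VMRT. Write a connected commutative linear algebraic group as $G=\mathbb G_m^r\times U$, where $U$ is a vector group. Put $V=\operatorname{Lie}G=\mathbb C^r\oplus U$.

**Theorem A.** *Let $X$ be a smooth equivariant compactification of $G$, of any Picard number. Let $\mathcal K$ be a minimal rational component and let $Z\subset\mathbb P(V)$ be its VMRT at the identity $o$. Then the tangent map at $o$ is a closed embedding, and $Z$ is smooth and irreducible. Moreover:*

1. *If $Z$ is not a linear subspace, then $Z\subset\mathbb P(U)$, and the members of $\mathcal K_o$ are exactly the closures of the subgroups $\mathbb Cz\subset U$ with $[z]\in Z$.*
2. *If $G=U$ and $Z=\mathbb P(\mathfrak m)$ is linear, then $\mathfrak m$ has the structure of the maximal ideal of a finite-dimensional commutative local algebra, and the members of $\mathcal K_o$ are the closures of the curves $t\mapsto-\log(1-tw)$ with $0\ne w\in\mathfrak m$.*

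**Theorem B.** *Let $X$ be a Fano manifold of Picard number one and dimension $n$ with an additive action of a vector group $V$, and let $D=X\setminus V$.*

1. *$X$ is Euler-symmetric in every embedding by a complete linear system. In particular, the Fu–Hwang conjecture holds.*

*If $X\not\cong\mathbb P^n$, then in addition:*

2. *All additive actions on $X$ are equivalent.*
3. *$X$ has a unique minimal rational component. Its VMRT $Z\subset\mathbb P(V)$ is smooth, irreducible and linearly nondegenerate. The index of $X$ is $\dim Z+2\ge3$.*
4. *For all $k\ge0$,*
$$H^0(X,\mathcal O(kD))=\{P\in\mathbb C[V]:\ \partial_z^{\,k+1}P=0\ \text{ for all }[z]\in Z\},$$
*where $\partial_z$ is the derivative in the direction $z$. Thus $Z\subset\mathbb P(V)$ determines $X$ together with its action.*

Section 5 gives two further consequences. The list of Fu and Montero [FM] contains all examples of Picard number one up to dimension five, and a question of Fu and Hwang on saturated symbol systems has a positive answer.

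### The method

The strategy has a parallel in Liu's classification of additive actions on quadrics of corank two [Liu]. There the nilpotent multiplication operators of the Hassett–Tschinkel algebra preserve the kernel of the quadratic form. Passing to annihilators produces a smaller linear space or quadric, and forces part of the multiplication to vanish [Liu, Theorem 1.6, Lemma 3.2, Proposition 3.4].

We work with the deformations of a rational curve. The analogue of the multiplication operator is the shift
$$S(j_1t+j_2t^2+j_3t^3+\cdots)=j_2t+j_3t^2+\cdots .$$
The last nonzero power of $S$ takes values in the kernel of $S$. It produces a complete line in $Z$ along which the tangent space is constant, and such a line forces $Z$ to be linear. So when $Z$ is not linear, the "multiplication" vanishes. When $Z$ is linear and $G=U$, the shift is literally multiplication in a local algebra. The proofs use neither the results of [Liu] nor Cartan–Fubini extension.

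## 2. Setup

Fix $G$, $X$ and $\mathcal K$ as in Theorem A. Since $G$ is affine, $D=X\setminus G$ is a divisor, which we take to be reduced. Let $t$ be the coordinate on $\mathbb P^1$. For a map $f:\mathbb P^1\to X$, put $E_f=f^*T_X$. The map is *free* if $E_f$ is nef.

We use the following standard results.

**(F1)** At a free map $f$, the scheme $\operatorname{Hom}(\mathbb P^1,X)$ is smooth, and the evaluation map is smooth along $\mathbb P^1\times\{f\}$. The subscheme of maps with the same value at $0$ is smooth at $f$, with tangent space $H^0(E_f(-[0]))$. A general deformation of $f$ avoids any given closed subset of codimension at least two. [Ko, II.1.7, II.3.5, II.3.7]

**(F2)** The component $\mathcal K$ corresponds to an irreducible component $\mathcal H$ of the normalized space of maps $\mathbb P^1\to X$ that are birational onto their images. The space $\mathcal H$ is a principal $\operatorname{Aut}(\mathbb P^1,0)$-bundle over the universal family of $\mathcal K$. [Ko, II.2.15–16]

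**(F3)** A general $f\in\mathcal H$ is *standard*, that is,
$$E_f\cong\mathcal O(2)\oplus\mathcal O(1)^{p}\oplus\mathcal O^{\dim X-1-p},\qquad p=\deg E_f-2.$$
[Ko, IV.2.9]

**(F4)** For general $x\in X$, every $f\in\mathcal H$ with $f(0)=x$ is an immersion at $0$, and the tangent map at $x$ is a finite morphism [Ke, Theorems 3.3 and 3.4]. It is birational onto its image [HM2, Theorem 1].

The connected group $G$ preserves $\mathcal H$. Hence any point of $G$, in particular $o$, can serve as the general point.

If $f(\mathbb P^1)$ meets $G$, the vector fields of the action give a map
$$V\otimes\mathcal O_{\mathbb P^1}\longrightarrow E_f \tag{2.1}$$
that is an isomorphism over $f^{-1}(G)$. Thus *every* such $f$ is free. We use (2.1) to regard sections of $E_f$ as $V$-valued rational functions of $t$. The constant functions are global sections.

Put $H=\{f\in\mathcal H:f(0)=o\}$. The open subset $\{f:f(0)\in G\}$ of $\mathcal H$ is isomorphic to $G\times H$. So $H$ is irreducible and its general member is standard. By (F1), it is smooth of dimension $p+2$, with tangent spaces
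$$J_f=H^0(E_f(-[0]))\subset V\otimes\mathbb C(t).$$
Therefore $Y:=\mathcal K_o=H/\operatorname{Aut}(\mathbb P^1,0)$ is a smooth irreducible projective variety of dimension $p$ (compare [FH1, Proposition 2.2]). Let $\tau:Y\to\mathbb P(V)$ be the tangent map, with image $Z$, and let $\widehat Z\subset V$ be the affine cone over $Z$.

Expand $j\in J_f$ at $0$ as $j=\sum_{i\ge1}j_it^i$, and put
$$W_f=\{j_1:j\in J_f\}\subset V .$$
The morphism $H\to V$, $f\mapsto f'(0)$, has differential $j\mapsto j_1$. Consequently,
$$\text{the image of }d\tau\text{ at }[f]\text{ is the tangent space of }\mathbb P(W_f)\text{ at }\tau([f]). \tag{2.2}$$
The space $W_f$ is the fibre at $0$ of the sum $E_f^+$ of the positive summands of $E_f$. In particular, $\dim W_f=p+1$ when $f$ is standard.

**Lemma 2.1.** *For every $f\in H$, the shift $Sj=j/t-j_1$ maps $J_f$ into itself.*

*Proof.* The section $j$ vanishes at $0$, and $1/t$ is regular on $\mathbb P^1\setminus\{0\}$. So $j/t$ is a global section of $E_f$. The constant $j_1$ is also a global section, and the difference vanishes at $0$. ∎

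**Lemma 2.2.** *Suppose that $\ell:\mathbb P^1\to Y$ is a morphism such that $\tau\circ\ell$ is an isomorphism onto a line and $\ell^*T_Y$ is ample. Then $Z$ is linear.*

*Proof.* We have $H^1(\ell^*T_Y(-2))=0$, so two general points of $Y$ are joined by a deformation of $\ell$. Such a deformation has degree one with respect to $\tau^*\mathcal O(1)$, so $\tau$ maps it onto a line. Thus $Z$ contains the line through two general points of $Z$. By closedness it contains the line through any two of its points. ∎

## 3. Reduction to polynomial curves

Consider the condition
$$f(\mathbb P^1)\cap G\subset U\quad\text{for all }f\in H. \tag{U}$$
It is automatic when $G$ is a vector group, so the next lemma is not needed for Theorem B.

**Lemma 3.1.** *If $Z$ is not linear, then* (U) *holds.*

*Proof.* Write $f\in H$ as $(u_1,\dots,u_r,\gamma)$, with $u_i\in\mathbb C(t)^\times$ and $\gamma\in U\otimes\mathbb C(t)$. Under (2.1), the differential $df$ is the $V$-valued rational form
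$$\omega_f=(du_1/u_1,\dots,du_r/u_r,\,d\gamma).$$

Let $f$ be standard. For $v\in W_f$, the image of the constant section $v$ in the trivial bundle $E_f/E_f^+$ vanishes at $0$, hence everywhere. Comparing ranks, we get $E_f^+=W_f\otimes\mathcal O$ over $f^{-1}(G)$. The map $df:\mathcal O(2)\to E_f$ factors through $E_f^+$. So $\omega_f$ takes values in $W_f$, and its residues lie in $W_f$. If some $u_i$ is nonconstant, it follows that $W_f$ contains a nonzero vector of the lattice $\mathbb Z^r\subset V$.

Suppose (U) fails. The condition $f(\mathbb P^1)\subset\overline U$ is closed, so it fails on a dense open subset $H'\subset H$, which we may take to consist of standard maps. Then $H'$ is the union of the countably many closed subsets
$$\{f\in H':\lambda\in W_f\},\qquad 0\ne\lambda\in\mathbb Z^r.$$
One of them must equal $H'$. For that $\lambda$, the constant vector field $\lambda$ is tangent to $\widehat Z$ at its general points. Hence $\widehat Z+\mathbb C\lambda=\widehat Z$, and $Z$ is a cone with vertex $[\lambda]$.

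We finish as in [HM2, Proposition 13]. Since $Z$ is not linear, $p\ge1$. Since $\tau$ is birational, a general line in $Z$ through $[\lambda]$ lifts to $Y$. These lifts cover a dense subset of $Y$, and each meets the finite set $\tau^{-1}([\lambda])$. So there are a point $y\in Y$ and an irreducible dominating family of maps $\ell:\mathbb P^1\to Y$ with $\ell(0)=y$ and $\deg\ell^*\tau^*\mathcal O(1)=1$.

By generic smoothness, $\ell^*T_Y(-[0])$ is generically generated by global sections for a general member $\ell$ of this family. Hence $\ell^*T_Y$ is ample. By Lemma 2.2, $Z$ is linear, a contradiction. ∎

**Lemma 3.2.** *Assume* (U). *For every $f\in H$, the divisor $f^*D$ is a single reduced point.*

*Proof.* Let $f$ be standard, and regard it as a nonconstant rational function $\gamma\in U\otimes\mathbb C(t)$. Its poles $a_1,\dots,a_s$ are exactly the points of $f^{-1}(D)$. By partial fractions, $\gamma=\sum_i\gamma^{(i)}$, where $\gamma^{(i)}$ has a pole at $a_i$ and nowhere else.

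Regard $d\gamma^{(i)}$ as a rational homomorphism $T_{\mathbb P^1}\to E_f$. By (2.1), it is regular away from $a_i$. It is also regular at $a_i$, because
$$d\gamma^{(i)}=df-\sum_{k\ne i}d\gamma^{(k)}.$$
We obtain $s$ linearly independent elements of $\operatorname{Hom}(\mathcal O(2),E_f)$. This space has dimension one because $f$ is standard. Thus $s=1$.

The evaluation map $\mathbb P^1\times G\times H\to X$ is smooth, so the preimage of $D$ is reduced. Its general fibre over $G\times H$ is therefore reduced. Translation by $G$ does not change $f^*D$. Hence $\deg f^*D=1$ for general $f\in H$, and so for every $f\in H$. ∎

Continue to assume (U), and put
$$M=\{f\in H:f(\infty)\in D\}.$$
By Lemma 3.2, the preimage of $D$ in $\mathbb P^1\times H$ is the graph of a morphism $H\to\mathbb P^1\setminus\{0\}$. The group of reparametrizations $t\mapsto t/(1+ct)$ acts simply transitively on $\mathbb P^1\setminus\{0\}$. It follows that
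$$H\cong\mathbb G_a\times M. \tag{3.1}$$
So $M$ is smooth and irreducible of dimension $p+1$, and $M\to Y$ is a principal $\mathbb G_m$-bundle.

Evaluation gives a morphism $M\times\mathbb A^1\to U$. Thus the members of $M$ are polynomials
$$\gamma(t)=\gamma_1t+\gamma_2t^2+\dots+\gamma_et^e$$
whose coefficients are regular on $M$. We choose $e$ so that $\gamma_e$ is not identically zero. By (F4), $\gamma_1$ vanishes nowhere on $M$.

Let $\mathcal P=Vt\oplus\dots\oplus Vt^e$. For $a\in\mathbb C^\times$, define $\rho_a\in GL(\mathcal P)$ by $(\rho_a\delta)(t)=\delta(at)$. These maps induce the $\mathbb G_m$-action on $M$.

**Lemma 3.3.** *Assume* (U).

1. *The map $M\to\mathcal P$ is a closed embedding into the open set $\{\delta_1\ne0\}$. The closure of $M$ in $\mathcal P$ is $M\cup\{0\}$.*
2. *For every $\gamma\in M$, we have $W_\gamma=\{\delta_1:\delta\in T_\gamma M\}$.*
3. *If $\gamma_e\ne0$, then $S(T_\gamma M)\subset T_\gamma M$.*

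*Proof.* (1) The map is injective. Its differential is the inclusion $T_\gamma M\subset J_\gamma\subset V\otimes\mathbb C(t)$, which is also injective.

The $\mathbb G_m$-equivariant map $\gamma\mapsto\gamma_1$ identifies $M\to Y$ with the pullback of $V\setminus\{0\}\to\mathbb P(V)$ by $\tau$. So $M\to V\setminus\{0\}$ is finite, and therefore $M\to\{\delta_1\neq0\}$ is proper. A proper injective morphism with injective differential is a closed embedding.

Fix a norm on $V$. The continuous functions $\|\gamma_i\|/\|\gamma_1\|^i$ descend to the compact space $Y$, so they are bounded. Hence the only point of $\overline M$ with first coefficient zero is $0=\lim_{a\to0}\rho_a\gamma$.

(2) Differentiating (3.1) gives
$$J_\gamma=T_\gamma M\oplus\mathbb C\,t^2\gamma'(t). \tag{3.2}$$
The coefficient of $t$ in $t^2\gamma'$ is zero, which proves the claim.

(3) If $\gamma_e\ne0$, then $t^2\gamma'$ has degree $e+1$. Since $T_\gamma M\subset\mathcal P$, equation (3.2) gives $T_\gamma M=J_\gamma\cap\mathcal P$. The shift preserves $\mathcal P$, and it preserves $J_\gamma$ by Lemma 2.1. ∎

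## 4. The last power of the shift

The following proposition is the main step.

**Proposition 4.1.** *Assume* (U). *If $e\ge2$, then $Z$ is linear.*

*Proof.* Let $N=S^{e-1}\in\operatorname{End}(\mathcal P)$, so that $N\delta=\delta_et$. Since $e\ge2$, we have $N^2=0$.

*Step 1: the maps $1+sN$, $s\in\mathbb C$, preserve $M$.* Let $\gamma\in M$ with $\gamma_e\ne0$. The vector $t\gamma'$ is tangent to the $\mathbb G_m$-orbit of $\gamma$, so it lies in $T_\gamma M$. By Lemma 3.3(3),
$$N\gamma=\tfrac1e\,N(t\gamma')\in T_\gamma M .$$
So the linear vector field $N$ is tangent to $\overline M$ along a dense open subset. It therefore preserves the ideal of $\overline M$, and its flow $\exp(sN)=1+sN$ preserves $\overline M=M\cup\{0\}$. Since $1+sN$ is invertible and linear, it preserves $M$.

*Step 2: a complete line in $Y$.* Fix a standard $\gamma\in M$ with $\gamma_e\ne0$. For $(a,b)\in\mathbb C^2\setminus\{0\}$, define
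$$\beta(a,b)=\gamma(at)+b\,\gamma_e\,t\ \in\mathcal P .$$
For $a\ne0$, Step 1 gives
$$\beta(a,b)=\rho_a\Bigl(1+\frac baN\Bigr)\gamma\in M. \tag{4.1}$$
For $a=0$, the point $\beta(0,b)=b\gamma_et$ is a nonzero point of $\overline M$. It too lies in $M$, by Lemma 3.3(1).

In particular, the first coefficient $a\gamma_1+b\gamma_e$ of $\beta(a,b)$ never vanishes. So $\gamma_1$ and $\gamma_e$ are linearly independent. Since $\beta(ca,cb)=\rho_c\beta(a,b)$, the map $\beta$ induces a morphism $\ell:\mathbb P^1\to Y$, and
$$\tau(\ell([a:b]))=[a\gamma_1+b\gamma_e].$$
Thus $\tau\circ\ell$ is an isomorphism onto a line.

*Step 3: the space $W_{\beta(a,b)}$ is constant.* Put $L=T_\gamma M$ and $W=W_\gamma$. Since $\gamma$ is standard, $\dim W=p+1$.

By Lemma 3.3(3), $(1+sN)L=L$ for all $s$. The linear maps in (4.1) are automorphisms of $M$, so
$$T_{\beta(a,b)}M=\rho_aL\qquad(a\ne0).$$
Taking first coefficients gives $W_{\beta(a,b)}=W$ for $a\ne0$.

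It remains to treat $\beta(0,1)$. For $\delta\in L$ and $a\neq0$,
$$a^{-1}\rho_a\delta=\delta_1t+a\delta_2t^2+\dots+a^{e-1}\delta_et^e\ \in\ T_{\beta(a,1)}M .$$
Let $a\to0$. Since $TM$ is closed in $M\times\mathcal P$, we obtain $Wt\subset T_{\beta(0,1)}M$. But $M$ is smooth of dimension $p+1$ at *every* point, so this inclusion is an equality. Hence $W_{\beta(0,1)}=W$.

*Step 4: conclusion.* By (2.2) and Step 3, $d\tau$ maps the rank $p$ bundle $\ell^*T_Y$ onto the rank $p$ bundle $(\tau\circ\ell)^*T_{\mathbb P(W)}$ at every point of $\mathbb P^1$. Therefore
$$\ell^*T_Y\cong\mathcal O(2)\oplus\mathcal O(1)^{p-1}.$$
This bundle is ample, so $Z$ is linear by Lemma 2.2. ∎

### Proof of Theorem A

**The nonlinear case.** Suppose $Z$ is not linear. Lemma 3.1 gives (U), and Proposition 4.1 gives $e=1$. So the members of $M$ are the maps $t\mapsto tz$ with $0\ne z\in\widehat Z$, and $\widehat Z\subset U$. This proves (1). By Lemma 3.3(1), the map $M\to V\setminus\{0\}$ is a closed embedding. Dividing by $\mathbb G_m$ shows that $\tau$ is a closed embedding.

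**The linear case.** Suppose $Z=\mathbb P(\mathfrak m)$. Then $\tau:Y\to Z$ is finite and birational with normal target, so it is an isomorphism.

In both cases $Z\cong Y$ is smooth and irreducible.

**Proof of (2).** Let $G=U$ and $Z=\mathbb P(\mathfrak m)$. The first coefficient $w=\gamma_1$ identifies $M$ with $\mathfrak m\setminus\{0\}$. Each $\gamma_i(w)$ is regular and homogeneous of degree $i$, hence polynomial. Set $\gamma_i=0$ for $i>e$. The unique tangent vector at $w$ with first coefficient $u\in\mathfrak m$ is
$$\sum_{i\ge1} (d\gamma_i)_w(u)\,t^i .$$

Define a symmetric bilinear product by $w\cdot u=(d\gamma_2)_w(u)$. By Lemma 3.3(3), for general $w$ the shift of the vector above is again tangent to $M$. Its first coefficient is $w\cdot u$. Therefore $w\cdot u\in\mathfrak m$, and
$$(d\gamma_{i+1})_w(u)=(d\gamma_i)_w(w\cdot u).$$
By continuity these statements hold for all $w$. So $(d\gamma_i)_w$ is the $(i-1)$-st power of multiplication by $w$.

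In particular, $(d\gamma_3)_w(u)=w\cdot(w\cdot u)$. Its derivative in a direction $v$ is $v\cdot(w\cdot u)+w\cdot(v\cdot u)$, and this must be symmetric in $u$ and $v$. Hence $v\cdot(w\cdot u)=u\cdot(w\cdot v)$, so the product is associative.

Euler's identity now gives $\gamma_i(w)=w^i/i$, and in particular $w^{e+1}=0$. Thus $\mathbb C\oplus\mathfrak m$ is a local algebra, and $\gamma(t)=-\log(1-tw)$. ∎

## 5. Picard number one

### Proof of Theorem B

Here $G=U=V$, so (U) holds. The ring $\mathbb C[V]$ is factorial and has only constant units. So $\operatorname{Pic}X$ is freely generated by the components of $D$. Hence $D$ is irreducible and is the ample generator of $\operatorname{Pic}X$.

Since $X$ is Fano, it has a minimal rational component. Choose one, and keep the notation of the previous sections. Its members have anticanonical degree $p+2$, so Lemma 3.2 gives
$$-K_X\sim(p+2)D. \tag{5.1}$$

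**Pole orders.** For $0\ne P\in\mathbb C[V]$, write $\operatorname{div}P=D_P-\nu(P)D$, where $D_P$ is the closure of the zero divisor of $P$ in $V$. Let $x\in V$ and $\gamma\in M$. The pullback of $D$ to the curve $x+\gamma(t)$ is the reduced point $\infty$, so $\deg_tP(x+\gamma(t))\le\nu(P)$.

By (F1), a general such curve avoids $D\cap D_P$, which has codimension at least two. For such a curve, equality holds. Thus
$$\nu(P)=\max_{x\in V,\ \gamma\in M}\ \deg_tP(x+\gamma(t)). \tag{5.2}$$

**Nondegeneracy.** For $\gamma\in M$ and $c\in\mathbb C$, the curve $\gamma(t+c)-\gamma(c)$ belongs to $M$. So $\gamma'(c)\in\widehat Z$. A linear form vanishing on $\widehat Z$ is therefore constant on all the curves $x+\gamma(t)$. By (5.2) it is regular on $X$, so it is zero. Hence $Z$ is linearly nondegenerate.

If $Z$ is linear, it follows that $p=n-1$. By (5.1), $X$ then has index $n+1$, so $X\cong\mathbb P^n$ by the Kobayashi–Ochiai theorem [KO]. Assertion (1) is clear for the Veronese embeddings of $\mathbb P^n$.

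From now on assume $X\not\cong\mathbb P^n$. Then $Z$ is not linear, so $p\ge1$. By Theorem A, $Z$ is smooth, and $M$ consists of the maps $t\mapsto tz$ with $0\neq z\in\widehat Z$.

**Proof of (4).** Put $R_k=H^0(X,\mathcal O(kD))\subset\mathbb C[V]$. By (5.2), $P\in R_k$ if and only if $\deg_tP(x+tz)\le k$ for all $x\in V$ and $z\in\widehat Z$. This means exactly that $\partial_z^{k+1}P=0$ for all $z\in\widehat Z$.

Since $D$ is ample, $X=\operatorname{Proj}\bigoplus_kR_k$. The open orbit is the nonvanishing locus of the section $1\in R_1$. This gives the following extension property.

> **(E)** Let $(X',V',Z')$ satisfy the same hypotheses as $(X,V,Z)$. Every linear isomorphism $V\to V'$ that carries $Z$ onto $Z'$ extends to an equivariant isomorphism $X\to X'$.

Indeed, pullback of polynomials identifies the two graded rings. The resulting isomorphism is the given linear map on the open orbits, so it is equivariant by density.

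**Proof of (1).** By (4), scalar multiplications and translations of $V$ preserve each $R_k$. If $kD$ is very ample, they therefore act linearly on $\mathbb P(R_k^*)$ and preserve $X$. The scalar action has $o$ as an isolated fixed point on $X$, and it acts by scalars on $T_oX$. Conjugating by translations gives such an action at every point of the open orbit.

**Proof of (2).** Take additive actions of two vector groups $V_1$ and $V_2$ on $X$. Choose a point $o$ in both open orbits, and use the same component $\mathcal K$ for both actions. The differentials of the orbit maps give isomorphisms $V_1\cong T_oX\cong V_2$. These identify the two copies of the VMRT at $o$. By (E), the actions are equivalent.

**Proof of (3).** In view of (5.1) and the discussion above, only the uniqueness of $\mathcal K$ remains. Let $P$ be homogeneous of degree $d\ge1$. The coefficient of $t^d$ in $P(x+tz)$ is $P(z)$. So $P$ vanishes on $Z$ if and only if $P\in R_{d-1}$.

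The spaces $R_k$ do not depend on $\mathcal K$, so neither does $Z$. Finally, $Z$ determines $\mathcal K$, whose general members are the closures of the affine lines with direction in $Z$. ∎

The smoothness of $X$ cannot be dropped from (2): singular quadrics carry many inequivalent additive actions [AP, Liu].

### Two consequences

Fu and Montero [FM] classified the Fano manifolds of dimension $n$ and index at least $n-2$ that have an additive action.

**Corollary 5.1.** *Every Fano manifold of Picard number one and dimension $n\le5$ with an additive action occurs in the classification of* [FM].

*Proof.* Either it is $\mathbb P^n$, or its index is at least $3\ge n-2$ by Theorem B(3). ∎

A *prime Fano manifold* is a smooth variety $X\subset\mathbb P^N$ that is covered by lines and has $\operatorname{Pic}X=\mathbb Z\,\mathcal O_X(1)$. Let $F^k\subset\operatorname{Sym}^kT_x^*X$ be its $k$-th fundamental form at a general point $x$. This is the space of degree $k$ terms of hyperplane sections vanishing to order at least $k$ at $x$.

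Following [FH2, Definition 4.5], the system $(F^k)$ is *saturated* if:

- the base locus of $F^2$ is nonempty, and $F^2$ consists of all quadrics vanishing on it;
- for each $k\ge2$, the space $F^{k+1}$ consists of all forms of degree $k+1$ whose first partial derivatives lie in $F^k$.

The next statement answers the question in [FH2, Remark 4.8].

**Corollary 5.2.** *The system of fundamental forms of a linearly normal Euler-symmetric prime Fano manifold is saturated.*

*Proof.* For $\mathbb P^n$ we have $F^k=0$ for all $k\ge2$, and the claim is trivial. Otherwise, $X$ has an additive action by [FH2, Theorem 3.7], and it is embedded by the space $R_1$ of Theorem B(4). This space is spanned by homogeneous polynomials, so at $o$ we have
$$F^k=\{P\in\operatorname{Sym}^kV^*:\ \partial_z^2P=0\text{ for all }z\in\widehat Z\}.$$

Thus $F^2$ is the space of all quadrics containing $Z$. Its base locus contains $Z$, which gives the first condition.

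Let $P$ be homogeneous of degree $k+1\ge3$. Then $\partial_z^2P$ is homogeneous of positive degree. It therefore vanishes if and only if $\partial_z^2\partial_vP=0$ for all $v\in V$. This gives the second condition. ∎

## References

- **[AP]** I. Arzhantsev, A. Popovskiy, *Additive actions on projective hypersurfaces*, in: Automorphisms in Birational and Affine Geometry, Springer, 2014.
- **[CD]** C. Casagrande, S. Druel, *Locally unsplit families of rational curves of large anticanonical degree on Fano manifolds*, Int. Math. Res. Not. (2015).
- **[CFH]** Y. Chen, B. Fu, J.-M. Hwang, *Minimal rational curves on complete toric manifolds and applications*, Proc. Edinb. Math. Soc. 57 (2014).
- **[De]** R. Devyatov, *Unipotent commutative group actions on flag varieties and nilpotent multiplications*, Transform. Groups 20 (2015).
- **[FH1]** B. Fu, J.-M. Hwang, *Uniqueness of equivariant compactifications of $\mathbb C^n$ by a Fano manifold of Picard number 1*, Math. Res. Lett. 21 (2014), 121–125; arXiv:1301.5486.
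- **[FH2]** B. Fu, J.-M. Hwang, *Euler-symmetric projective varieties*, Algebr. Geom. 7 (2020); numbering as in arXiv:1707.06764.
- **[FM]** B. Fu, P. Montero, *Equivariant compactifications of vector groups with high index*, C. R. Math. Acad. Sci. Paris 357 (2019), 455–461.
- **[HT]** B. Hassett, Y. Tschinkel, *Geometry of equivariant compactifications of $\mathbb G_a^n$*, Int. Math. Res. Not. (1999), no. 22, 1211–1230.
- **[HK]** J.-M. Hwang, H. Kim, *Varieties of minimal rational tangents on Veronese double cones*, Algebr. Geom. 2 (2015).
- **[HL]** J.-M. Hwang, Q. Li, *Minimal rational curves on equivariant compactifications of symmetric spaces*, preprint.
- **[HM1]** J.-M. Hwang, N. Mok, *Cartan–Fubini type extension of holomorphic maps for Fano manifolds of Picard number 1*, J. Math. Pures Appl. 80 (2001).
- **[HM2]** J.-M. Hwang, N. Mok, *Birationality of the tangent map for minimal rational curves*, Asian J. Math. 8 (2004); arXiv:math/0304101.
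- **[Ke]** S. Kebekus, *Families of singular rational curves*, J. Algebraic Geom. 11 (2002).
- **[KO]** S. Kobayashi, T. Ochiai, *Characterizations of complex projective spaces and hyperquadrics*, J. Math. Kyoto Univ. 13 (1973).
- **[Ko]** J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.
- **[Liu]** Y. Liu, *Additive actions on hyperquadrics of corank two*, arXiv, January 2022.
- **[Sh]** E. Sharoyko, *Hassett–Tschinkel correspondence and automorphisms of the quadric*, Sb. Math. 200 (2009).
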